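# The continuity principle without the Stein hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivashkovich proved a discrete and a continuous version of the continuity principle for domains in Stein manifolds. We prove both in arbitrary complex manifolds, for analytic sets and curves without nonconstant compact components. On complex surfaces we also allow compact components. There the discrete principle always holds, with no area bound. The continuous principle, which Ivashkovich conjectured for all surfaces, turns out to be false, and we identify the exact obstruction.

## 1. Introduction

Let $X$ be a complex manifold of dimension $n$. A *Riemann domain* is a connected complex manifold $\Omega$ with a locally biholomorphic map $\pi:\Omega\to X$. It is *locally Stein* if every point of $X$ has a neighbourhood whose preimage is Stein or empty. An *envelope* is the envelope of holomorphy or of meromorphy of a Riemann domain $D$, with its canonical map $\iota:D\to\Omega$.

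**Analytic sets.** A *compact analytic set with boundary* is a closed analytic subset $C$ of a relatively compact open subset of $X$, of pure dimension $q$ with $1\le q<n$. Its boundary is $\partial C=\bar C\setminus C$. We write $C_k\to C$ if $\bar C_k\to\bar C$ and $\partial C_k\to\partial C$ in the Hausdorff metric.

If $\partial C\subset D\subset X$, a *lift* of $C$ is a compact set $A\subset\Omega$ such that:

- $\pi(A)=\bar C$, and $\pi|_A$ is one-to-one over $\operatorname{Reg}C$;
- $A$ coincides with $\iota(\bar C)$ over a neighbourhood of $\partial C$;
- $A\setminus\iota(\partial C)$ is analytic of pure dimension $q$.

**Curves.** As in [Iv, §4], a *Gromov-continuous family* $(C_t,u_t)_{t\in[0,1]}$ consists of nodal curves $C_t$ with boundary and holomorphic maps $u_t:C_t\to X$. The curves are parametrized by one compact connected surface $\Sigma$ with nonempty boundary, through maps $\theta_t:\Sigma\to C_t$ that collapse disjoint circles to the nodes. The maps $f_t=u_t\circ\theta_t$ are jointly continuous. As $t\to t_0$, the induced complex structures converge smoothly on compact sets disjoint from the circles collapsed by $\theta_{t_0}$, and are constant near $\partial\Sigma$.

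The *frame* is $(\{0\}\times\Sigma)\cup([0,1]\times\partial\Sigma)$. We say that $\Omega$ has the *lifting property* for the family if every continuous lift of $(t,x)\mapsto f_t(x)$ on the frame extends to a lift on $[0,1]\times\Sigma$. Such an extension is a Gromov-continuous family over $\Omega$. If the frame is mapped into $D\subset X$, we lift it by $\iota$.

### Previous results

Ivashkovich [Iv] proved the following when $X$ is **Stein**.

1. If $C_k\to C$, $\bar C_k\subset D$ and $\partial C\subset D$, then $\iota(\bar C_k)$ converges to a lift of $C$ [Iv, Theorem 1].
2. Gromov-continuous families with frame in $D$ lift to the envelope [Iv, Theorem 2].

For general $X$ he treats smooth limit curves without compact components, using Stein neighbourhoods [Iv, Theorem 2.1]. An example of Chirka [Iv, Example 2] shows that both statements fail in a threefold when a compact component appears in the limit. Ivashkovich expects both to hold on every complex surface, and poses the continuous version, for stable curves and envelopes of meromorphy, as [Iv, Problem 4].

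Continuity principles on non-Stein surfaces were studied earlier by Ivashkovich and Shevchishin [IS1, IS2] and by Shevchishin [Sh]. They assume Gromov convergence or convergence of currents, and hence area bounds.

For Hausdorff-continuous families in Stein manifolds, [Iv] gives a positive statement for $q\ge n/2$ and a counterexample for $q=1$, $n=3$. The earlier statement of Chirka and Stout [CS] is known to be incorrect; see [Bi, Remark 1.2].

### New results

**Theorem A.** *Let $D$ be a domain in an arbitrary complex manifold $X$, and let $\Omega$ be its envelope of holomorphy or meromorphy. Let $C_k\to C$, with $\bar C_k\subset D$ and $\partial C\subset D$. Assume that either*

*(a) no irreducible component of $C$ is compact, or*

*(b) $\dim X=2$ and no connected component of $C$ is compact.*

*Then $\iota(\bar C_k)$ converges in the Hausdorff sense to a lift of $C$.*

**Theorem B.** *Let $\Omega$ be a locally Stein Riemann domain over an arbitrary complex manifold, for instance an envelope. Then $\Omega$ has the lifting property for every Gromov-continuous family in which each $u_t$ is constant on the irreducible components of $C_t$ without boundary.*

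The hypotheses of A(a) and B hold automatically in a Stein manifold, so these theorems contain both main theorems of [Iv]. The sets involved need not have Stein neighbourhoods, since they may contain compact curves.

Theorem A(b) confirms the expected discrete principle on surfaces. Its hypothesis is needed, as one sees from the curves $\mathbb P^1\times\{1-1/k\}$ in $\mathbb P^1\times\Delta\subset\mathbb P^1\times\mathbb C$. In contrast, Problem 4 has a negative answer.

**Theorem C.** *Suppose a surface $X$ contains a smooth rational curve $E$ with $E^2\le-2$. Then there are a domain $D\subset X$ and a Gromov-continuous family of stable curves with frame in $D$ that lifts to neither envelope of $D$. All curves of the family except the last are immersed discs.*

To describe the obstruction, define an *exceptional branching* of a surface $X$ to be a holomorphic map $p:N\to X$ with discrete fibres, from a connected normal surface, with the following property. The set $R$ where $p$ is not locally biholomorphic is a nonempty compact connected curve that can be contracted to a point.

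**Theorem D.** *For a complex surface $X$ the following are equivalent.*

*(i) Every envelope over $X$ has the lifting property for all Gromov-continuous families of stable curves.*

*(ii) $X$ has no exceptional branching.*

*They hold if $K_X\cdot E\le0$ for every compact irreducible curve $E\subset X$, with strict inequality when $E$ is rational.*

Condition (i) includes envelopes of non-schlicht domains, and our proof of (i)⇒(ii) uses them. For domains $D\subset X$, Theorem D gives a positive answer to Problem 4 on del Pezzo surfaces, on complex tori, and on blow-ups of Stein surfaces at distinct points. Together with Theorem C, it shows that on a smooth compact toric surface the answer is positive exactly when the surface is Fano.

Finally, under a condition at the boundary, Hausdorff continuity suffices as soon as $q\ge2$.

**Theorem E.** *Let $D\subset X$ be a domain and $(C_t)_{t\in[0,1]}$ a Hausdorff-continuous family of compact analytic sets with boundary, of dimension $q\ge2$, with $\bar C_0\subset D$ and $\partial C_t\subset D$. Assume that no $C_t$ contains a compact analytic set of positive dimension, and that*

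*(H) there is $\varepsilon>0$ such that, for all $t$, every irreducible component of $C_t\cap D$ at distance less than $\varepsilon$ from $\partial C_t$ accumulates on $\partial C_t$.*

*Then the $C_t$ have lifts to either envelope of $D$, depending continuously on $t$.*

Condition (H) holds if, uniformly in $t$, the part of $\bar C_t$ near $\partial C_t$ is a collar. It is not assumed in [Iv, Proposition 2]. The point of Theorem E is the range $2\le q<n/2$, which that proposition does not cover even in $\mathbb C^n$.

The ideas of contracting compact components and of joining nearby curves by a holomorphic family come from [IS1, IS2, Sh]. From these papers we use only the deformation theorem stated in §6.

## 2. Preliminaries

**(P1) Lifts.** Lifts of maps are always continuous, and a *section* is a lift of an inclusion. Two lifts on a connected space that agree at one point coincide. A lift over a compact subset extends to a neighbourhood.

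Let $g$ be a holomorphic map from a normal space to $X$, and $\hat g$ a lift outside a nowhere dense analytic set $H$. If $\hat g(x_k)$ converges for one sequence $x_k\to x\in H$, then $\hat g$ extends across $x$. Indeed, $H$ does not locally disconnect, so $\hat g=s\circ g$ near $x$, where $s$ is the local section through the limit.

**(P2) Envelopes.** Envelopes are locally Stein, by the theorems of Hartogs, Levi and Oka. The Cartan–Thullen construction gives the following property of an envelope of holomorphy (resp. meromorphy) $\Omega$. Let $T\to X$ be a Riemann domain and $s$ a lift to $\Omega$ of a nonempty open part of $T$. If $f\circ s$ extends holomorphically (resp. meromorphically) to $T$ for every holomorphic (resp. meromorphic) $f$ on $\Omega$, then $s$ extends to $T$.

**(P3) Boundary distance.** We always work near a compact subset of $X$. Fix a Riemannian metric and a small $r_0>0$. For $a\in\Omega$, let $\delta(a)$ be the supremum of the $r\le r_0$ for which there is a section through $a$ over the ball $B(\pi(a),r)$. The function $\varphi=-\log\delta$ is continuous.

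Call an upper semicontinuous function on $\Omega$ *almost psh* if, over a neighbourhood of each point of $X$, it is the sum of a plurisubharmonic (psh) function and a bounded function. If $\Omega$ is locally Stein, then $\varphi$ is almost psh. Indeed, let $V'\Subset V$ be small coordinate balls. Over $V'$ the function $\delta$ is comparable to the Euclidean boundary distance $\delta_V$ of $\pi^{-1}(V)$, and $-\log\delta_V$ is continuous and psh by Oka's theorem.

We also use this consequence of the sub-mean value inequality:

$(*)$ If $v_k\le1$ are psh on a polydisc centred at $0$, $z_k\to0$ and $v_k(z_k)\to1$, then a subsequence tends to $1$ almost everywhere near $0$.

**(P4) Exceptional curves.** A compact connected curve $F$ in a normal surface is *exceptional* if it can be contracted to a normal point. By Grauert's criterion [Gr], this holds exactly when its preimage in a resolution has negative definite intersection matrix.

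On a smooth surface, Zariski's lemma gives the following sufficient condition. There is an effective divisor $M$ with support $F$ such that $M\cdot F_l\le0$ for all components $F_l$ of $F$, with at least one strict inequality.

## 3. The discrete principle

We work in slightly greater generality for use in §7. Let $\Omega$ be locally Stein and $C_k\to C$. Let $G\supset\partial C$ be an open set carrying a section $\iota$. Let $A_k\subset\Omega$ be lifts of $C_k$ with
$$A_k\cap\pi^{-1}(G)=\iota(\bar C_k\cap G).\tag{1}$$
For Theorem A, take $G=D$ and $A_k=\iota(\bar C_k)$.

Let $E$ be the union of the irreducible components of $C$ that miss $G$. These components lie in the compact subset $\bar C\setminus G$ of $C$, so they are compact and finite in number.

A *box* at $x\in C$ is a coordinate polydisc $B=B'\times B''$ centred at $x$, with $\dim B'=q$, such that
$$\bar B\cap\partial C=\emptyset,\qquad C\cap(\bar B'\times\partial B'')=\emptyset.$$
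There are arbitrarily small boxes. At regular points we take $C\cap B=B'\times\{0\}$. The set $C\cap B$ is a finite branched cover of $B'$. For large $k$, so is every nonempty pure $q$-dimensional analytic subset of $A_k\cap\pi^{-1}(B)$.

**Lemma 1.** *Let $\psi$ be almost psh, and suppose $M_k=\max_{A_k}\psi=\psi(a_k)\to\infty$, with $a_k\in A_k$. Then every cluster point of $\pi(a_k)$ lies in $E$.*

*Proof.* Let $P$ be the set of all limits of $\pi(b_k)$, taken along subsequences with $b_k\in A_k$ and $\psi(b_k)/M_k\to1$. It is a closed subset of $\bar C$, and it misses $G$ by (1).

Let $x\in P$. Choose a box at $x$ over which $\psi_0\le\psi\le\psi_0+c$, with $\psi_0$ psh. Let $v_k$ be the maximum of $\psi_0/M_k$ on the fibres of $A_k\cap\pi^{-1}(B)\to B'$. These functions are psh and, along a subsequence, satisfy the hypothesis of $(*)$. Hence the projection of $P\cap B$ contains a neighbourhood of the centre of $B'$.

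It follows that $P\cap\operatorname{Reg}C$ is open and closed in $\operatorname{Reg}C$. It is also dense in $P$, because the projection of $\operatorname{Sing}C\cap B$ has no interior. Thus $P$ is a union of irreducible components of $C$ that miss $G$. ∎

**Lemma 2.** *Suppose that over each compact subset of $X\setminus E$ the function $\delta$ has a positive lower bound on $\bigcup_kA_k$. Then there is a section $\sigma$ over $\operatorname{Reg}C\setminus E$, equal to $\iota$ over $G$, with the following properties.*

*(i) Over a neighbourhood of each $x\in\operatorname{Reg}C\setminus E$, the set $A_k$ lies on the local section through $\sigma(x)$ for all large $k$.*

*(ii) Locally over $X\setminus E$, the $A_k$ stay in a compact set and converge to the closure $A$ of the image of $\sigma$. Over $C\setminus E$, the set $A$ is analytic of pure dimension $q$ and $\pi|_A$ is finite.*

*Proof.* Call $x\in\operatorname{Reg}C\setminus E$ *good* if, over a neighbourhood of $x$, all $A_k$ with $k$ large lie on one fixed section $s$. In that case put $\sigma(x)=s(x)$. The good points form an open set containing $G\cap\operatorname{Reg}C$.

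Let $x\in C\setminus E$. Take a box $B$ so small that every point of every $A_k$ over $B$ lies on a section over all of $B$. Suppose that some fibre $\{x_1,\dots,x_d\}$ of $C\cap B\to B'$ consists of good points.

If $k$ is large and a section $s$ over $B$ meets $A_k$, then $s(B)\cap A_k$ maps onto $B'$. It therefore contains a point over a prescribed small neighbourhood of some $x_j$, so $s(x_j)=\sigma(x_j)$. The required size of $k$ does not depend on $s$. Thus:

> For large $k$, the set $A_k\cap\pi^{-1}(B)$ lies on at most $d$ fixed sections over $B$, each passing through some $\sigma(x_j)$.

The case $d=1$ shows that the good points form a closed subset of $\operatorname{Reg}C\setminus E$. Every connected component of this set meets $G$, so all its points are good. This proves (i).

The displayed statement now applies at every $x\in C\setminus E$, using a fibre of regular points. It gives the required compactness. Shrinking $B$ shows that every cluster point of the $A_k$ over $x$ belongs to $A$. Conversely, by (i), every point of $A$ is a limit of points of $A_k$. Finally, $A\cap\pi^{-1}(B)$ is obtained by lifting each irreducible component of $C\cap B$ by one of the fixed sections. ∎

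**Proof of Theorem A(a).** Here $E=\emptyset$. Lemma 1, applied to $\varphi$ and to subsequences, shows that $\max_{A_k}\varphi$ is bounded. Now apply Lemma 2. This argument works for any $A_k$ satisfying (1). ∎

**Proof of Theorem A(b).** Now $G=D$, so $C_k\cap E=\emptyset$. Fix a connected component $F$ of $E$. Let the $Z_j$ be the irreducible components of $F$, together with small representatives of the other branches of $C$ at points of $F$. There is at least one such branch, because $F$ is not a connected component of $C$.

*Step 1: $F$ is exceptional.* For large $k$, a small transversal disc at a generic point of $Z_j$ meets $C_k$ in $m_{kj}\ge1$ points, counted with multiplicity. Any two such discs give the same number for large $k$.

For a component $F_l$ of $F$, perturb its normalization map to a smooth map that meets $C$ transversally at finitely many regular points. Counting intersections with $C_k$ near these points gives, for large $k$,
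$$0=C_k\cdot F_l=\sum_jm_{kj}\,Z_j\cdot F_l .$$
Thus (P4) applies to $M=\sum_{Z_j\subset F}m_{kj}Z_j$.

Let $c:W\to(Y,0)$ be the contraction of $F$. We choose the neighbourhood $W$ small, so that $Y$ is Stein and contractible and $W$ deformation retracts onto $F$. We identify $W\setminus F$ with $Y\setminus\{0\}$.

*Step 2: Lemma 2 applies.* Cover $\bar W$ by finitely many balls $V'_\alpha\Subset V_\alpha$. Choose $a>0$ and continuous psh functions $\varphi_\alpha$ over $V_\alpha$ with $\varphi-a\le\varphi_\alpha\le\varphi$. Take cutoff functions $\chi_\alpha\in C_0^\infty(V_\alpha)$ equal to $1$ on $V'_\alpha$, and put
$$\tilde\varphi=\max_\alpha(\varphi_\alpha+2a\,\chi_\alpha\circ\pi)\quad\text{over }W.$$
The term with index $\alpha$ does not contribute near $\partial V_\alpha$. Hence $\tilde\varphi$ is continuous, $\tilde\varphi-\varphi$ is bounded, and $dd^c\tilde\varphi\ge-\pi^*\omega$ for some Hermitian form $\omega$ on $X$.

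Since $F$ is exceptional, there is an effective divisor $Z$ supported on $F$ such that $\mathcal O(-Z)$ is positive near $F$ [Gr]. We may assume it is positive near $\bar W$. Let $s_Z$ be the canonical section of $\mathcal O(Z)$. A large multiple $\rho$ of $\log\|s_Z\|$ satisfies $dd^c\rho\ge\omega$, so $\tilde\varphi+\rho\circ\pi$ is psh over $W$.

Glue this function to $\varphi$ by a cutoff supported in $W$, and do the same for each $F$. We obtain an almost psh function $\psi$ which is psh over a neighbourhood of $E$, and such that $\psi-\varphi$ is bounded over compact subsets of $X\setminus E$.

The curves $C_k\cap W$ have no compact components, since they lie in the Stein space $Y$. By the maximum principle, $\psi|_{A_k}$ attains its maximum over the complement of a fixed neighbourhood of $E$. By Lemma 1 these maxima are bounded above. Thus Lemma 2 applies and gives a section $\sigma$.

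It remains to prove the following.

**Claim.** *Every subsequence has a further subsequence along which $\iota=s$ on $C_k\cap W_0$, for a fixed section $s$ over a fixed connected neighbourhood $W_0$ of $F$.*

Such an $s$ agrees with $\sigma$ on the punctured branches $Z_j\not\subset F$. Its germ along $F$ is therefore independent of the subsequence. So the Claim shows that $A_k$ converges to $s(C)$ near $F$, which together with Lemma 2 proves the theorem.

*Step 3: normalized equations for $C_k$.* Put $m_k=\max_jm_{kj}$. Passing to a subsequence, assume $m_k=m_{kj_0}$ for a fixed $j_0$. The curve $C_k\cap W$ avoids $0$, so it is a Cartier divisor on $Y$. Since $Y$ is Stein and contractible, it is the divisor of some $h_k\in\mathcal O(Y)$.

We show that, along a subsequence, $h_k$ can be chosen so that
$$v_k=m_k^{-1}\log|h_k|$$
converges in $L^1_{\rm loc}(W)$.

Cover $\bar W$ by finitely many small boxes and by balls whose closures miss $\bar C$. Let $P_{k\alpha}$ be the Weierstrass polynomials of $C_k$ in the boxes, and let $P_{k\alpha}=1$ in the balls. The degrees are $O(m_k)$. So the psh functions $v_{k\alpha}=m_k^{-1}\log|P_{k\alpha}|$ are uniformly bounded above, and they stay bounded at points off $C$. Along a subsequence they converge in $L^1_{\rm loc}$. Consequently the $0$-cochains $(v_k-v_{k\alpha})_\alpha$, with values in the sheaf $\mathcal H$ of real pluriharmonic functions on $W$, have convergent coboundaries.

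The spaces $H^1(W,\mathcal O)$ and $H^2(W,\mathbb R)$ are finite-dimensional, hence so is $H^1(W,\mathcal H)$. The coboundary map from $0$-cochains to $1$-cocycles is therefore a map of Fréchet spaces with finite-dimensional cokernel, and so it has closed range. By the open mapping theorem there are $g_k\in\mathcal H(W)$ such that $v_k-g_k$ converges.

Each $g_k$ is constant on $F$. The closed form $d^cg_k$ thus restricts to zero on $F$, so it is exact on $W$. Write $g_k=\operatorname{Re}G_k$ with $G_k\in\mathcal O(W)=\mathcal O(Y)$, and replace $h_k$ by $h_ke^{-m_kG_k}$.

Now $v_k$ converges to a psh function $v$, and the convergence is locally uniform off $C$. Near a generic point of $Z_{j_0}$ we have $m_k^{-1}[C_k]\to[Z_{j_0}]$, so $v=-\infty$ on $Z_{j_0}$. A psh function is constant on the compact connected curve $F$, and $F$ meets $Z_{j_0}$. Hence
$$v=-\infty\quad\text{on }F.\tag{2}$$

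*Step 4: a Hartogs figure.* Choose $z\in\mathcal O(Y)$ vanishing at $0$ and nonconstant on each branch of $c(C\cap W)$. Choose a small neighbourhood $Y'\Subset Y$ of $0$, and $r>0$ with $|z|>r$ on $C\cap\partial Y'$. Put
$$L=\bar Y'\cap\{r/2\le|z|\le r\}.$$
By Lemma 2(i), $\sigma$ extends to a section over an open neighbourhood $O$ of $C\cap L$, and it equals $\iota$ on $C_k\cap O$ for large $k$.

The compact set $(L\setminus O)\cup(\partial Y'\cap\{|z|\le r\})$ misses $C$. So there is a constant $M$ such that $v_k>-M$ on this set for all large $k$. Put
$$T_k=\{y\in Y':|z(y)|<r,\ v_k(y)<-M\}.$$
The map $\Phi=(z,h_k)$ from $T_k$ to the bidisc $\{|z|<r,\ |w|<e^{-Mm_k}\}$ is proper. It is finite because $Y$ is Stein. By (2) and Hartogs' lemma, $c^{-1}(T_k)$ contains a fixed connected neighbourhood $W_0$ of $F$ for all large $k$.

Fix such a $k$, and consider in the bidisc the Hartogs figure
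$$H=\{|z|>r/2\}\cup\{|w|<\eta\}.$$
The preimage of the first part lies in $O$. For small $\eta$, the preimage of the second part lies in $D$, and $\sigma=\iota$ on the overlap. Together, $\sigma$ and $\iota$ give a section over $\Phi^{-1}(H)$.

Every meromorphic function $f$ on $\Phi^{-1}(H)$ extends to $T_k$. To see this, choose $g\in\mathcal O(Y)$ separating a generic fibre of $\Phi$. Then
$$f=\sum_{j<\deg\Phi}(a_j\circ\Phi)\,g^j$$
with $a_j$ meromorphic on $H$, and the $a_j$ extend by Levi's theorem. If $f$ is holomorphic, the coefficients of its characteristic polynomial extend holomorphically, so the extension of $f$ is holomorphic by normality.

By (P2) we obtain a section $s_k$ over $W_0$ that equals $\iota$ on $C_k\cap W_0$. Fix $x\in W_0\cap\operatorname{Reg}C\setminus E$. Lemma 2(i) gives $s_k(x)=\sigma(x)$ for large $k$. Thus $s_k$ is eventually independent of $k$. This proves the Claim and the theorem. ∎

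## 4. Gromov-continuous families

In the next lemma $\Sigma$ is compact and connected, and its boundary may be empty.

**Lemma 3.** *Let $\Omega$ be locally Stein. Let $(C_k,u_k)\to(C,u)$ in the Gromov topology, with parametrized maps $f_k,f:\Sigma\to X$, and let $\hat f_k$ be lifts of $f_k$. Let $\Sigma^*$ be the complement of the circles over the nodes of $C$.*

*Suppose that $\hat f_k$ converges at each point of a nonempty set $Q$ with $\partial\Sigma\subset Q\subset\Sigma^*$, and that $f$ is constant on each component of $\Sigma^*$ that misses $Q$. Then $\hat f_k$ converges uniformly to a lift of $f$.*

*Proof.* We first show that $M_k=\max_\Sigma\varphi\circ\hat f_k$ is bounded. If not, pass to a subsequence with $M_k\to\infty$. Let $P\subset\Sigma$ be the nonempty compact set of limits of points $x_k$, along subsequences with $\varphi(\hat f_k(x_k))/M_k\to1$.

Near a point of $Q$ we have $\hat f_k=s\circ f_k$ for large $k$, with a fixed local section $s$. Thus $P\cap Q=\emptyset$.

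Near an interior point of $\Sigma^*$ the complex structures converge smoothly, so they admit convergent holomorphic coordinates [AB]. In these coordinates, $\varphi\circ\hat f_k$ is within a uniformly bounded distance of a subharmonic function. By $(*)$, the set $P\cap\Sigma^*$ is open, and hence is a union of components of $\Sigma^*$.

Therefore $P$ lies in the complement $Z$ of the union of those components of $\Sigma^*$ that meet $Q$. The map $f$ is constant on each of the finitely many connected components of $Z$. Take one that meets $P$. Choose a small neighbourhood $N$ of it such that $\bar N$ misses $\partial\Sigma$, the boundary $\partial N$ is nonempty and misses $Z$, and $f(\bar N)$ lies in a small coordinate ball.

For large $k$, no collapsed circle of $C_k$ meets $\partial N$. By (P3) and the maximum principle on the connected nodal curve $C_k$,
$$\max_{\bar N}\varphi\circ\hat f_k\le\max_{\partial N}\varphi\circ\hat f_k+O(1).$$
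So $P$ meets $\partial N$, a contradiction.

Thus $\delta\ge\delta_0>0$ on all the sets $\hat f_k(\Sigma)$. For large $k$, let $g_k(x)$ be the value at $f(x)$ of the section through $\hat f_k(x)$ over the ball of radius $\delta_0$. Then $g_k$ is a lift of $f$. At a fixed point of $Q$ it eventually equals the limit of the $\hat f_k$. Hence $g_k$ is eventually independent of $k$, and $\hat f_k$ converges uniformly to it. ∎

**Proof of Theorem B.** Fix a lift on the frame. Let $I$ be the set of $t$ for which $f_t$ has a lift with the prescribed boundary values. Then $0\in I$. By (P1), these lifts are unique, $I$ is open, and the lifts depend continuously on $t\in I$. By Lemma 3 with $Q=\partial\Sigma$, the set $I$ is closed. ∎

## 5. Proof of Theorem C

Put $m=-E^2\ge2$. By [Gr], a neighbourhood $V$ of $E$ is biholomorphic to a neighbourhood of the zero section of $\mathcal O(-m)$. After rescaling the fibres, we may assume that $V$ contains any given compact subset of $\mathcal O(-m)$.

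Let $\beta:\mathcal O(-1)\to\mathbb C^2_{z,w}$ be the blow-up of the origin, and let $p:\mathcal O(-1)\to\mathcal O(-m)$ be the fibrewise $m$-th power. Off the zero section, $p$ is the quotient of $\mathbb C^2\setminus\{0\}$ by the scalar action of the $m$-th roots of unity. We have $z^m=g\circ p$, where $g$ is holomorphic and vanishes to order exactly one along $E$.

For $0\le t\le20$ define
$$\Delta_t=\{(z,z^2+t):|z-i|\le2\},\qquad S=\Delta_{20}\cup\bigcup_{0\le t\le20}\partial\Delta_t .$$
The set $S$ is compact and connected, and it misses the origin.

We claim that $S\cap\zeta S=\emptyset$ whenever $|\zeta|=1$ and $\zeta\ne1$. Suppose that $(z,z^2+t)$ and $\zeta(z,z^2+t)=(\zeta z,\zeta^2z^2+t')$ both lie in $S$. Then
$$\zeta z^2=\frac{\zeta t-t'}{\zeta-1},\qquad\text{so}\qquad\operatorname{Re}(\zeta z^2)=\frac{t+t'}2 .\tag{3}$$
Since $|z|\le3$, we get $t+t'\le18$, so neither point lies on $\Delta_{20}$. Hence $z$ and $\zeta z$ are distinct points of equal modulus on the circle $|z-i|=2$. They are symmetric about the imaginary axis, that is, $\zeta z=-\bar z$. This gives $\zeta z^2=-|z|^2<0$, contradicting (3).

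Thus $p$ is injective on $S$. Being locally biholomorphic there, it is injective on a connected neighbourhood $D'\subset\mathbb C^2\setminus\{0\}$ of $S$. Put $D=p(D')\subset V$. The function $f=z\circ(p|_{D'})^{-1}$ is holomorphic on $D$ and satisfies $f^m=g$.

The curves $C_t=\beta^{-1}(\Delta_t)$ are the fibres of $w-z^2$ over $|z-i|\le2$. For $t>0$ they are discs. The fibre $C_0$ is reduced, and consists of a disc and the exceptional sphere meeting at one node. So the curves $(C_t,p|_{C_t})$, with $t$ running from $20$ to $0$, form a Gromov-continuous family of stable curves in $V$. Its frame is mapped into $D$, and the image of its last curve contains $E$.

Suppose the family lifts to an envelope $\Omega$ of $D$. Then the component of $\pi^{-1}(V)$ containing $\iota(D)$ has a point over $E$. On this component the extension $\hat f$ of $f$ satisfies $\hat f^m=g\circ\pi$. This is impossible, since $g\circ\pi$ vanishes to order one along $\pi^{-1}(E)$. ∎

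## 6. Proof of Theorem D

### Extending a lift across a curve

**Lemma 4.** *Let $\Omega$ be an envelope over a surface $X$. Let $U:S\to X$ be a holomorphic map from a smooth surface, and $\hat U$ a lift of $U$ outside a curve $H$. Let $H_0\subset H$ be the set of points across which $\hat U$ does not extend.*

*(a) $H_0$ is a union of irreducible components of $H$.*

*(b) If some connected component $F$ of $H_0$ is exceptional, then $X$ has an exceptional branching.*

*Proof.* (a) Near a point of $H$, the map $\hat U$ takes values in a Stein manifold $\pi^{-1}(V)$. Embedding this manifold properly in an affine space, we may view $\hat U$ as a tuple of holomorphic functions. By Hartogs' theorem, the points of $\operatorname{Reg}H$ across which they extend form an open and closed subset, and isolated singularities are removable. This gives (a).

(b) Shrink $S$ to a connected neighbourhood of $F$, so that $\hat U$ is defined on $S\setminus F$. The map $U$ is not constant on $F$. Otherwise the coordinate functions used in (a) would be defined on a deleted neighbourhood of $F$, and would extend across the normal point obtained by contracting $F$.

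Contract those components of $F$ on which $U$ is constant. We obtain a normal surface $S'$, a compact connected curve $F'\subset S'$, and a holomorphic map still denoted by $U$. Its lift $\hat U$ extends across no point of $F'$.

Suppose $U$ were constant on an irreducible curve germ at a point of $F'$. This germ is not contained in $F'$. So $\hat U$ would be constant on the punctured germ, and would extend by (P1). Hence no such germ exists, and after shrinking $S'$ the map $U$ has discrete fibres.

Let $\breve\Omega$ be the Fox completion of $\Omega$ [Fo]. A point of $\breve\Omega$ over $y\in X$ is a choice, compatible with inclusions, of a connected component of $\pi^{-1}(B)$ for each open neighbourhood $B$ of $y$. Each such component defines a basic open set. The space $\breve\Omega$ is Hausdorff and contains $\Omega$ as an open subset. Since curves do not locally disconnect normal surfaces, $\hat U$ extends continuously to $\breve U:S'\to\breve\Omega$.

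We show that $N=\breve U(S')$ is naturally a normal surface. Off $F'$ the map $\hat U$ has discrete fibres, so it is open. For $x\in F'$, choose a connected neighbourhood $W$ such that $U:W\to B$ is a finite map onto a ball. Choose a curve $\Gamma\subset B$ that contains $U(F'\cap W)$ and outside which this map is an unbranched covering. Let $\Omega_B$ be the component of $\pi^{-1}(B)$ containing $\hat U(W\setminus F')$. The map
$$\hat U:W\setminus U^{-1}(\Gamma)\to\Omega_B\setminus\pi^{-1}(\Gamma)$$
is open and proper, and its target is connected. It is therefore onto, and its target is a finite unbranched covering of $B\setminus\Gamma$.

By the Grauert–Remmert theorem [GR], this covering extends to a finite map $N_x\to B$ with $N_x$ normal. Again because curves do not locally disconnect, $N_x$ is the basic open subset of $\breve\Omega$ defined by $\Omega_B$. By Riemann's extension theorem, the complex structures on the sets $N_x$ and on $\Omega$ are compatible, and $\breve U:W\to N_x$ is holomorphic, finite and onto.

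Thus $N$ is a connected normal surface, and its projection $p:N\to X$ has discrete fibres. Put $R=N\setminus\Omega$. Since $\hat U$ extends across no point of $F'$, we have $\breve U^{-1}(R)=F'$. So $R$ is a compact connected curve, and $\breve U$ restricts to a finite surjection between neighbourhoods of $F'$ and $R$.

On suitable resolutions this surjection becomes a proper generically finite map $g$. For every nonzero divisor $Z$ supported over $R$, the divisor $g^*Z$ is nonzero and is supported over $F'$. Hence
$$(\deg g)\,Z^2=(g^*Z)^2<0 .$$
So $R$ is exceptional.

Holomorphic and meromorphic functions on $N\setminus R$ therefore extend to $N$, because they extend across the normal point obtained by contracting $R$. By (P2), the inclusion $N\setminus R\to\Omega$ extends across every point where $p$ is locally biholomorphic. No point of $R$ can be such a point, since $\hat U$ would then extend across a point of $F'$. Thus $p$ is an exceptional branching. ∎

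### (ii) implies (i)

We use the following result.

**Deformation theorem** (Ivashkovich–Shevchishin [IS2, Theorem 3.4]). *A stable curve $(C,u)$ with boundary over a complex manifold $X$ is the fibre at $0$ of a holomorphic family of nodal curves over $X$, parametrized by an analytic subset $\mathcal M\ni0$ of finite codimension in a Banach ball. The family is complete: the fibres over any neighbourhood of $0$ include all stable curves sufficiently close to $(C,u)$ in the Gromov topology.*

Near $0$, such a set $\mathcal M$ is a finite union of finite branched covers of Banach balls, with $0$ the only point over the centre [Ra]. Normalizing the preimage of a complex line, we can join any point near $0$ to $0$ by a connected Riemann surface that stays in a prescribed neighbourhood of $0$.

Define $I\subset[0,1]$ as in the proof of Theorem B. It suffices to show that $I$ is closed. Let $t_k\in I$ and $t_k\to t_0$. By (P1) we may first cut off a thin collar, so that all maps are holomorphic up to the boundary.

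For a large $k$ we obtain a holomorphic family of connected nodal curves $\mathcal C\to B$ over a connected Riemann surface, with a holomorphic map $U:\mathcal C\to X$. Its fibres over two points $b_0$ and $b_1$ are $(C_{t_0},u_{t_0})$ and $(C_{t_k},u_{t_k})$. The boundary values of all fibres are as close as we wish to those of $u_{t_0}$. So $U$ has a lift near the boundary of $\mathcal C$ that takes the prescribed values over $b_0$ and $b_1$.

Let $\Lambda\subset B$ be the set of points over which this lift extends to the whole fibre. It is open and contains $b_1$. Over $\Lambda$ the extensions form a holomorphic lift $\hat U$. We must show that $b_0\in\Lambda$.

Near a node the family has the form $xy=a(b)$. Call the node *persistent* if $a\equiv0$. Let $B^*$ be the set of points whose fibres have only persistent nodes. Its complement is discrete. Locally over $B^*$, the normalized irreducible components form smooth families, and the nodes form sections.

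Suppose $b_\nu\in\Lambda$ and $b_\nu\to b\in B^*$. Apply Lemma 3 first to each normalized component with boundary, taking its boundary as $Q$. Then apply it successively to the other components, taking as $Q$ a node shared with a component already treated. The lifts converge on every component, and the limits agree at the nodes. Hence $b\in\Lambda$. Since $B^*$ is connected and meets $\Lambda$, we get $B^*\subset\Lambda$.

Now shrink $B$ to a disc about $b_0$ with $B\setminus\{b_0\}\subset B^*$. Let $S$ be a resolution of the normalization of the interior of $\mathcal C$, and let $H$ be its fibre over $b_0$. The lift $\hat U$ is defined on $S\setminus H$ and near the boundary. By Lemma 4(a), $H_0$ is a union of compact components of $H$.

If a connected component of $H_0$ were not a whole connected component of $H$, it would be exceptional. This follows from (P4), applied to the part of the principal divisor of $b-b_0$ supported on it. That is excluded by Lemma 4(b) and (ii).

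So on each connected component of $H$ the lift extends either everywhere or nowhere. It extends on the components that reach the boundary. If it extends at one of the two points over a persistent node, then it has a limit along the section of nodes, and by (P1) it extends at the other point with the same value. Since $C_{t_0}$ is connected, $\hat U$ extends to all of $S$.

The remaining fibres of $S\to\mathcal C$ are connected, so $\hat U$ is constant on them. Thus $\hat U$ descends to $\mathcal C$, and $b_0\in\Lambda$. ∎

### (i) implies (ii)

Let $p:N\to X$ be an exceptional branching, and contract $R$ to a point $0\in Y$. After shrinking and rescaling, choose a finite map $(z,h)$ from $Y$ onto $\{|z|<2,\ |h|<1\}$ such that $0$ is the only preimage of the origin and the branch locus meets $\{h=0\}$ at most at the origin. In particular, $Y$ is Stein.

Then $D=N\setminus R$ is a Riemann domain over $X$. Holomorphic functions separate its points, so the map $\iota:D\to\Omega$ into either envelope is injective.

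For small $\tau\ne0$, the curves $\{h=\tau,\ |z|\le1\}$ are smooth and lie in $D$. The function $z$ trivializes this family near the boundary, also at $\tau=0$. Apply stable reduction [BHPV, III.10]: make a base change $\tau=b^m$, normalize and resolve so that the central fibre becomes reduced and nodal, and contract the unstable components on which the map to $N$ is constant. The modifications take place away from the boundary. Taking a connected component if necessary, we obtain a holomorphic family of stable curves over $N$.

The central fibre meets $R=\{z=h=0\}$, because $z$ has a zero on it by the argument principle. Restrict $b$ to a real segment ending at $0$, and compose with $p$. This gives a Gromov-continuous family of stable curves over $X$. The map $\iota$ lifts its frame and all its curves except the last.

If the whole family lifted, there would be points $y_\nu\in D$ tending to some $y\in R$ with $\iota(y_\nu)$ convergent. By (P1), $\iota$ would extend holomorphically across $y$. The extension has discrete fibres and is injective off $R$. It is therefore locally a finite map of degree one to a manifold, and so is biholomorphic near $y$. Then $p=\pi\circ\iota$ is locally biholomorphic at $y\in R$, a contradiction. ∎

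### The numerical criterion

Assume the condition on $K_X$, and suppose that $p:N\to X$ is an exceptional branching. Let $\tilde N$ be the minimal resolution of $N$, and $\tilde p:\tilde N\to X$ the induced map. Then
$$K_{\tilde N}=\tilde p^*K_X+J,$$
where the Jacobian divisor $J$ is effective, nonzero, and supported on the negative definite curve over $R$.

Since $J^2<0$, some component $F$ of $J$ has $J\cdot F\le-1$. Also $\tilde p^*K_X\cdot F\le0$, so $K_{\tilde N}\cdot F<0$. As $F^2<0$, adjunction shows that $F$ is a smooth rational curve with $F^2=K_{\tilde N}\cdot F=-1$. This forces $\tilde p^*K_X\cdot F=0$.

By minimality, $F$ is not contracted in $N$. Thus $\tilde p(F)$ is a rational curve of $K_X$-degree zero, contrary to the assumption. This completes the proof of Theorem D. ∎

## 7. Proof of Theorem E

Let $I$ be the set of $t$ for which $C_t$ has a lift $A_t$. Then $0\in I$. A lift is the closure of a section over $\operatorname{Reg}C_t$. It is unique, because every irreducible component reaches the boundary.

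Decrease $\varepsilon$ so that the $\varepsilon$-neighbourhoods of all the $\partial C_t$ lie in $D$. By (H) and (P1), $A_t$ coincides with $\iota(\bar C_t)$ over the $\varepsilon$-neighbourhood of $\partial C_t$. So if $t_k\in I$ and $t_k\to t_0$, then (1) holds for large $k$, with $G$ the $\varepsilon/2$-neighbourhood of $\partial C_{t_0}$. The proof of Theorem A(a) shows that $I$ is closed and that $A_t$ is continuous on $I$.

To prove that $I$ is open, let $t_0\in I$ and $A=A_{t_0}$. The set
$$\{(a,a')\in A\times A:a\ne a',\ \pi(a)=\pi(a')\}$$
is compact, because $\pi$ is locally injective. It stays away from the boundary, so it is analytic. Its image in $C_{t_0}$ is a compact analytic set, and hence a finite set $\{x_1,\dots,x_l\}$.

Choose small concentric coordinate balls $B'_j\Subset B_j$ about $x_j$, with the $\bar B_j$ disjoint from each other and from $\partial C_{t_0}$. We may assume that over $\bar B_j$ the set $A$ lies on finitely many disjoint sections $s_{j\mu}$ defined near $\bar B_j$.

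Over $L=\bar C_{t_0}\setminus\bigcup_jB'_j$ the map $\pi|_A$ is injective. Its inverse extends to a section $s$ on a neighbourhood $O$ of $L$, with $s=\iota$ near $\partial C_{t_0}$. After shrinking $O$, we have $s(O\cap B_j)\subset\bigcup_\mu s_{j\mu}(B_j)$. For $t$ near $t_0$, the set $\bar C_t\setminus\bigcup_jB'_j$ lies in $O$.

Let $Z$ be an irreducible component of $C_t\cap B_j$. Its normalization is a connected normal Stein space of dimension at least two, in which the preimage of $\bar B'_j$ is compact and holomorphically convex. By Hartogs' theorem for such spaces [BS, Ch. I], every holomorphic function on the complement of this compact set extends. In particular, that complement is connected.

Hence $s$ agrees on $Z\setminus\bar B'_j$ with a single section $s_{j\mu}$. Lift $Z$ by this section, and lift the rest of $\bar C_t$ by $s$. The result is a lift of $C_t$. Thus $I$ is open, and $I=[0,1]$. ∎
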